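\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Transversals and oriented trees in tournament families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sumner's conjecture asserts that every tournament on $2n-2$ vertices contains every oriented tree on $n$ vertices. K\"uhn, Mycroft and Osthus proved it for large $n$. We consider the corresponding problem for graph transversals, which Chakraborti, Kim, Lee and Seo solved for long paths, and we solve it asymptotically for all trees. Namely, we prove that if $n$ is large and $\mathcal T$ is a family of $n-1$ tournaments on a common set of at least $2n+n^{0.99}$ vertices, then every oriented tree on $n$ vertices has a copy that takes exactly one arc from each tournament of $\mathcal T$. The leading term $2n$ is best possible. For oriented stars we obtain the exact bound $2n-2$ for all $n\geq 2$, even when the tournament supplying each arc is prescribed.
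\end{abstract}

\maketitle

\section{Introduction}

A classical problem on tournaments asks how many vertices are needed to force a copy of a given oriented tree. For paths, Thomason \cite{Thomason} showed that every sufficiently large tournament contains every orientation of a Hamiltonian path. Stars need more room, since a regular tournament on $2n-3$ vertices has no vertex with $n-1$ out-neighbors. Sumner conjectured in 1971 that stars are the worst case, so that $2n-2$ vertices force every oriented tree on $n\geq 2$ vertices.

H\"aggkvist and Thomason \cite{HT91} gave the first linear bound for Sumner's problem. The constant was reduced in a series of papers, including \cite{HavetThomasse,ElSahili,DrossHavet}, and Ai and Lian \cite{AiLian} recently obtained the bound $\lceil (18n-23)/7\rceil$ for all $n\geq2$. K\"uhn, Mycroft and Osthus first showed that $(2+o(1))n$ vertices suffice \cite{KMOapprox}, and they then proved the following theorem \cite{KMOexact}.

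\begin{theorem}\label{thmKMO}
For all sufficiently large $n$, every tournament on $2n-2$ vertices contains every oriented tree on $n$ vertices.
\end{theorem}

We will study this problem for \emph{graph transversals}. Let $\mathcal T=(T_c)_{c\in\Gamma}$ be a family of tournaments, not necessarily distinct, on a common vertex set $X$. We call the elements of $\Gamma$ \emph{colors}. Let $H$ be an oriented graph with $|\Gamma|$ arcs. A \emph{transversal copy} of $H$ in $\mathcal T$ consists of an injection $\phi:V(H)\to X$ and a bijection $\chi:E(H)\to\Gamma$ such that $\phi(x)\phi(y)$ is an arc of $T_{\chi(xy)}$ for every arc $xy$ of $H$.

Joos and Kim \cite{Joos} posed the general problem of finding conditions that force a transversal copy of a given graph, and they proved a transversal version of Dirac's theorem. Montgomery, M\"uyesser and Pehova \cite{MMP} treated factors and spanning trees in dense graphs. The classical threshold does not always survive, even asymptotically, as Aharoni et al.\ \cite{Aharoni} showed for Mantel's theorem. We refer to \cite{Survey} for a survey. Chakraborti, Kim, Lee and Seo took up the problem for tournaments, first for directed Hamiltonian paths and cycles \cite{CKLS1} and then for arbitrary orientations \cite{CKLS2}. In particular, they proved the following transversal version of Thomason's theorem, which we will use.

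\begin{theorem}[\cite{CKLS2}]\label{thmCKLS}
For all sufficiently large $\ell$, every family of $\ell-1$ tournaments on a common set of $\ell$ vertices contains a transversal copy of every oriented path on $\ell$ vertices.
\end{theorem}

For general trees, let $f(n)$ be the least integer $N$ such that every family of $n-1$ tournaments on a common set of $N$ vertices contains a transversal copy of every oriented tree on $n$ vertices. Repeated removal of dominating sets (Lemma \ref{lemDom} below) gives $f(n)=O(n\log n)$, but to our knowledge no linear bound was known. The difficulty is that every color must be used. With $2n-3$ tournaments, one could apply Theorem \ref{thmKMO} to the majority tournament and choose distinct colors greedily. With $n-1$ tournaments, some color may disagree with every arc of the copy found in this way. Moreover, a constant fraction of the vertices may each be a sink in some color.

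Our first theorem solves the problem exactly for stars.

\begin{theorem}\label{thmStar}
Let $m\geq1$, and let $T_1,\dots,T_m$ be tournaments on a common set $X$ of at least $2m$ vertices. Then there are distinct vertices $v,u_1,\dots,u_m\in X$ such that $vu_i$ is an arc of $T_i$ for each $i$.
\end{theorem}

Since we may reverse any of the tournaments, Theorem \ref{thmStar} applies to every oriented star, with any prescribed assignment of colors to its arcs. We will use it to prove our main theorem.

\begin{theorem}\label{thmMain}
Let $n$ be sufficiently large, and let $\mathcal T$ be a family of $n-1$ tournaments on a common set of at least $2n+n^{0.99}$ vertices. Then $\mathcal T$ contains a transversal copy of every oriented tree on $n$ vertices.
\end{theorem}

Identical copies of a regular tournament on $2n-3$ vertices show that $f(n)\geq 2n-2$. Thus Theorem \ref{thmStar} is best possible, and Theorem \ref{thmMain} gives
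$$f(n)=2n+O(n^{0.99}).$$
When all the tournaments are equal, we recover the asymptotic theorem of \cite{KMOapprox}. We do not prove the exact equality $f(n)=2n-2$.

The proof of Theorem \ref{thmStar} averages degrees in an auxiliary digraph whose arcs leaving a vertex are read in colors attached to that vertex. Digraphs of this kind were used by Joos and Kim \cite{Joos}. For Theorem \ref{thmMain}, we work from the leaves toward the root and set aside, for each part of the tree, a \emph{reserve} of vertices in which that part can later be attached to parents lying outside the reserve. Liu and Gao \cite{LiuGao} use such reserves in a single tournament and obtain them by randomly rounding a fractional fixed point. Our Lemmas \ref{lemGame} and \ref{lemSegment} are versions of their Lemmas 2.2 and 3.2, and Lemma \ref{lemGame} also extends the equilibrium of the tournament game \cite{FisherRyan,LLL}. The new ingredients are Theorem \ref{thmStar}, a reserve that serves many tournaments at once (Lemma \ref{lemBatch}), and a way of passing the colors that fail in these reserves to the root.

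\section{Oriented stars: Proof of Theorem \ref{thmStar}}

In this section we prove Theorem \ref{thmStar}. We write $N_T^+(v)$ and $N_T^-(v)$ for the out-neighborhood and in-neighborhood of a vertex $v$ in a tournament $T$.

Suppose that the theorem fails. Then for each $v\in X$, the sets $N^+_{T_1}(v),\dots,N^+_{T_m}(v)$ have no system of distinct representatives. By Hall's theorem, there is a nonempty set $S_v\subseteq\{1,\dots,m\}$ such that
$$\Big|\bigcup_{i\in S_v}N^+_{T_i}(v)\Big|\leq |S_v|-1.$$
We define an auxiliary digraph $D$ on $X$ by including the arc $vu$ whenever $vu$ is an arc of $T_i$ for some $i\in S_v$. Each vertex $v$ has out-degree at most $|S_v|-1$ in $D$. We call two vertices \emph{neighbors} if $D$ has an arc between them in at least one direction. If $u\neq v$ and $i\in S_u\cap S_v$, then the arc of $T_i$ between $u$ and $v$ belongs to $D$. Hence distinct vertices $u,v$ that are not neighbors satisfy $S_u\cap S_v=\emptyset$.

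\begin{claim}\label{claimLow}
Every nonempty set $W\subseteq X$ contains a vertex $v$ with at most $2|S_v|-2$ neighbors in $W$.
\end{claim}
\begin{proof}
The digraph $D[W]$ has at most $\sum_{v\in W}(|S_v|-1)$ arcs. Therefore the sum over $v\in W$ of the number of neighbors of $v$ in $W$ is at most $\sum_{v\in W}(2|S_v|-2)$.
\end{proof}

Starting with $W=X$, we choose a vertex as in Claim \ref{claimLow}, delete it and its neighbors from $W$, and repeat until $W$ is empty. Let $v_1,\dots,v_t$ be the chosen vertices, where $t\geq1$. No two of them are neighbors, so the sets $S_{v_1},\dots,S_{v_t}$ are pairwise disjoint. Consequently,
$$|X|\leq\sum_{j=1}^t\big(2|S_{v_j}|-1\big)\leq 2m-t<2m,$$
a contradiction. \qed

\section{Oriented trees: Proof of Theorem \ref{thmMain}}

In this section we prove Theorem \ref{thmMain}. We begin with four lemmas that provide the reserves, and we then divide the tree into parts that match them. For a function $q$ on the vertices and a vertex set $S$, we write $q(S)=\sum_{u\in S}q(u)$. The first lemma is well known \cite{Erdos}.

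\begin{lemma}\label{lemDom}
Every tournament on a nonempty set $U$ has a set $P\subseteq U$ with $|P|\leq\log_2|U|+1$ such that each vertex of $U\setminus P$ has an out-neighbor in $P$.
\end{lemma}
\begin{proof}
Put a vertex of out-degree at most $(|U|-1)/2$ into $P$, and repeat inside its out-neighborhood until no vertices remain.
\end{proof}

The next lemma is a fractional statement from which we will derive the other two.

\begin{lemma}\label{lemGame}
Let $T$ be a tournament on $U$, let $w:U\to[0,1]$, and let $0<\mu\leq w(U)$. Then there is a function $q$ on $U$ with $0\leq q\leq w$ and $q(U)=\mu$ such that every vertex $v$ with $q(v)<w(v)$ satisfies
$$q(N_T^+(v))\geq\frac{\mu-q(v)}{2}.$$
\end{lemma}
\begin{proof}
The set $\Delta$ of functions $q$ with $0\leq q\leq w$ and $q(U)=\mu$ is nonempty, compact and convex. For $p,q\in\Delta$, let
$$g_q(v)=q(N_T^+(v))-q(N_T^-(v)),\qquad B(p,q)=\sum_{v\in U}p(v)g_q(v).$$
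The form $B$ is bilinear and skew-symmetric. By the minimax theorem,
$$\max_{q\in\Delta}\min_{p\in\Delta}B(p,q)=\min_{p\in\Delta}\max_{q\in\Delta}B(p,q)\geq\min_{p\in\Delta}B(p,p)=0.$$
We may therefore fix $q\in\Delta$ with $B(p,q)\geq0$ for all $p\in\Delta$. As $B(q,q)=0$ and $\mu>0$, some vertex $u$ has $q(u)>0$ and $g_q(u)\geq0$.

Suppose that $q(v)<w(v)$ and $g_q(v)<0$. Moving a little weight from $u$ to $v$ then turns $q$ into a function $p\in\Delta$ with $B(p,q)<0$, which is impossible. Thus $g_q(v)\geq0$ whenever $q(v)<w(v)$. The lemma follows because $q(N_T^+(v))+q(N_T^-(v))=\mu-q(v)$.
\end{proof}

From now on, $\lambda$ denotes a sufficiently large integer. Let $\xi$ be a sum of independent random variables with values in $[0,a]$. The Chernoff bound states that $\Pr(\xi<(1-\varepsilon)\mathbb E\xi)\leq\exp(-\varepsilon^2\mathbb E\xi/(2a))$ for $0<\varepsilon<1$. Taking $\varepsilon=1/(\lambda+1)$, we see that
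\begin{equation}\label{eqChernoff}
\text{if }z\geq\lambda^3a\text{ and }\mathbb E\xi\geq(1+1/\lambda)z,\text{ then }\Pr(\xi<z)\leq e^{-\lambda/3}.
\end{equation}

\begin{lemma}\label{lemSegment}
Let $T$ be a tournament on $U$, where $(2+8/\lambda)\lambda^3\leq|U|\leq\lambda^{71}$. Then there is a set $P\subseteq U$ with $|P|\leq(2+8/\lambda)\lambda^3$ such that each vertex of $U\setminus P$ has at least $\lambda^3$ out-neighbors in $P$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemGame} with $w\equiv1$ and $\mu=(2+4/\lambda)\lambda^3$, and include each vertex $u$ in $P$ independently with probability $q(u)$. Vertices with $q(u)=1$ always belong to $P$. For any other vertex, the expected number of out-neighbors in $P$ is at least $(\mu-1)/2\geq(1+1/\lambda)\lambda^3$. By \eqref{eqChernoff}, the probability that some vertex outside $P$ has fewer than $\lambda^3$ out-neighbors in $P$ is at most $\lambda^{71}e^{-\lambda/3}$.

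By Markov's inequality, with probability at least $1/(\lambda+1)$ we have $|P|\leq(1+1/\lambda)\mu\leq(2+8/\lambda)\lambda^3$. Since $1/(\lambda+1)>\lambda^{71}e^{-\lambda/3}$, some outcome has both properties.
\end{proof}

We next construct one reserve for many tournaments, at a cost of about two vertices per color. Each color will fail at a few exceptional vertices, and each vertex will be exceptional for only a few colors.

\begin{lemma}\label{lemBatch}
Let $(T_c)_{c\in C}$ be a family of $m\geq\lambda^{63}$ tournaments on $U$, where $(2+8/\lambda)m\leq|U|\leq\lambda^{71}$. Then there is a set $P\subseteq U$ with $|P|\leq(2+8/\lambda)m$, and there are sets $Z_c\subseteq U\setminus P$ for $c\in C$, with the following properties.
\begin{itemize}
\item[(a)] $|Z_c|\leq3\lambda^{12}$ for each $c\in C$.
\item[(b)] Each vertex belongs to at most $\lambda^{14}$ of the sets $Z_c$.
\item[(c)] Let $C'\subseteq C$, and for each $c\in C'$ let $v_c\in U\setminus(P\cup Z_c)$, where the vertices $v_c$ need not be distinct. Then there are distinct vertices $u_c\in P$, $c\in C'$, such that $v_cu_c$ is an arc of $T_c$ for each $c\in C'$.
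\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=2+4/\lambda$, $\theta=\lambda^{-12}$ and $\rho=\lambda^{-9}$. We process the colors in an arbitrary order and define for each color $c$ a function $q_c\geq0$ with $q_c(U)=\mu$, keeping the sum of these functions at most $1$ at every vertex. When we reach $c$, let $w'_c(u)$ be $1$ minus the sum of the earlier functions at $u$, and let $w_c(u)=\min\{\theta,w'_c(u)\}$. Then
$$w_c(U)\geq\theta\,w'_c(U)\geq\theta(|U|-\mu m)\geq4\theta m/\lambda\geq\mu.$$
We may thus obtain $q_c$ by applying Lemma \ref{lemGame} to $T_c$, $w_c$ and $\mu$.

Let $Q=\sum_{c\in C}q_c$, so that $Q\leq1$ and $Q(U)=\mu m$. Let $Y_c=\{u:q_c(u)=\theta\}$, and note that $|Y_c|\leq\mu/\theta\leq3\lambda^{12}$. We call a pair $(c,v)$ \emph{good} if $Q(v)<1$ and $v\notin Y_c$. A good pair satisfies both $q_c(v)<w'_c(v)$ and $q_c(v)<\theta$. Hence $q_c(v)<w_c(v)$, and Lemma \ref{lemGame} gives
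\begin{equation}\label{eqGood}
q_c(N^+_{T_c}(v))\geq\frac{\mu-\theta}{2}\geq1+\frac1\lambda.
\end{equation}

Now include each vertex $u$ in a set $P_0$ independently with probability $p(u)=\min\{1,Q(u)+\rho\}$. Let $x_c(u)=q_c(u)/p(u)$ if $u\in P_0$, and let $x_c(u)=0$ otherwise. For every vertex $u$ we have
\begin{equation}\label{eqLoad}
\sum_{c\in C}x_c(u)\leq\frac{Q(u)}{p(u)}\leq1.
\end{equation}
Moreover, $\mathbb E\,x_c(u)=q_c(u)$ and $x_c(u)\leq\theta/\rho=\lambda^{-3}$. By \eqref{eqGood} and \eqref{eqChernoff} with $z=1$, each good pair $(c,v)$ satisfies
\begin{equation}\label{eqDemand}
x_c(N^+_{T_c}(v))\geq1
\end{equation}
with probability at least $1-e^{-\lambda/3}$. There are at most $\lambda^{142}$ good pairs. Also, $\rho|U|\leq\lambda^{62}\leq m/\lambda$, so $\mathbb E|P_0|\leq(2+5/\lambda)m$. By Markov's inequality,
$$|P_0|\leq(1+1/\lambda)(2+5/\lambda)m$$
with probability at least $1/(\lambda+1)$, which exceeds $\lambda^{142}e^{-\lambda/3}$. We fix an outcome in which this bound holds and \eqref{eqDemand} holds for all good pairs.

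Let $P$ consist of $P_0$ and all vertices that lie in more than $\lambda^{14}$ of the sets $Y_c$. There are at most $3m/\lambda^2$ vertices of the latter kind, so $|P|\leq(2+8/\lambda)m$. The sets $Z_c=Y_c\setminus P$ satisfy (a) and (b).

It remains to verify (c). Every vertex $u$ with $Q(u)=1$ belongs to $P_0$, so all the pairs $(c,v_c)$ are good. Given $S\subseteq C'$, let $J=P\cap\bigcup_{c\in S}N^+_{T_c}(v_c)$. By \eqref{eqLoad} and \eqref{eqDemand},
$$|J|\geq\sum_{c\in S}x_c(J)\geq\sum_{c\in S}x_c(N^+_{T_c}(v_c))\geq|S|.$$
Hall's theorem now provides the vertices $u_c$.
\end{proof}

We turn to the theorem itself. Let $\mathcal T=(T_c)_{c\in\Gamma}$ be a family of $n-1$ tournaments on $X$, and let $H$ be an oriented tree on $n$ vertices. By deleting vertices, we may assume that $|X|=\lceil2n+n^{0.99}\rceil$. Let $\lambda=\lfloor n^{1/70}\rfloor$. As $n$ is large and $n^{0.99}\geq\lambda^{69.3}$, we have
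\begin{equation}\label{eqSizes}
\lambda^{70}\leq n\leq2\lambda^{70}\qquad\text{and}\qquad2n+17\lambda^{69}\leq|X|\leq\lambda^{71}.
\end{equation}
We write $d=\log_2|X|+1$, so that $d=O(\log\lambda)$.

We root the underlying tree of $H$ at a vertex $r$ of maximum degree. For a vertex $x\neq r$, let $\hat x$ be its parent. The \emph{sign} $\sigma(x)$ is $+$ if the arc between $\hat x$ and $x$ points toward $x$, and it is $-$ otherwise. We write $T_c^+=T_c$, and we let $T_c^-$ be the reverse of $T_c$. It will be convenient to give the color of the arc between $\hat x$ and $x$ to the vertex $x$. Thus we seek an injection $\phi:V(H)\to X$ and a bijection $\chi:V(H)\setminus\{r\}\to\Gamma$ such that
\begin{equation}\label{eqGoal}
\phi(\hat x)\phi(x)\text{ is an arc of }T_{\chi(x)}^{\sigma(x)}\text{ for every }x\neq r.
\end{equation}

We call a vertex of $H$ \emph{high} if it has at least $\lambda^{48}$ children, and \emph{low} otherwise. There are at most $2\lambda^{22}$ high vertices. Let $R$ be the set of low children of $r$. If $H$ has any high vertex, then $r$ is high by the choice of the root, and so
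\begin{equation}\label{eqRoot}
|R|\geq\lambda^{48}-2\lambda^{22}\geq2\lambda^{42}.
\end{equation}

A path in $H$ is \emph{descending} if each of its vertices after the first is a child of the preceding one. We will divide the vertices outside $R\cup\{r\}$ into \emph{parts} of the following kinds.
\begin{itemize}
\item A \emph{singleton} consists of one vertex.
\item A \emph{segment} is the vertex set of a descending path on exactly $\lambda^3$ vertices.
\item A \emph{low batch} consists of at least $\lambda^{63}$ vertices of the same sign, all of whose parents are low.
\item A \emph{high batch} consists of at least $\lambda^{63}$ vertices of the same sign, all of whose parents are high and different from $r$.
\end{itemize}

\begin{claim}\label{claimParts}
The set $V(H)\setminus(R\cup\{r\})$ has a partition into parts $A_1,\dots,A_t$ with the following properties.
\begin{itemize}
\item[(i)] Every high vertex other than $r$ forms a singleton, and there are at most $10\lambda^{68}$ singletons.
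\item[(ii)] There are at most $2\lambda^5$ high batches.
\item[(iii)] If $x\in A_i$, then either $A_i$ is a segment and $x$ is not its first vertex, or $\hat x\in R\cup\{r\}\cup A_{i+1}\cup\dots\cup A_t$.
\end{itemize}
\end{claim}
\begin{proof}
Let $s(x)$ be the number of descendants of $x$, including $x$ itself. The vertices with $s(x)>\lambda^5$ form a subtree $K$ that contains $r$ and all high vertices. The vertices of $K$ that have no child in $K$ have pairwise disjoint sets of descendants, so there are at most $n/\lambda^5\leq2\lambda^{65}$ of them. By joining each other vertex of $K$ to one of its children in $K$, we partition $K$ into at most $2\lambda^{65}$ descending paths.

Each of these paths contains at most one vertex of $R$. Hence, after deleting $r$, the vertices of $R$ and the high vertices, we are left with at most $5\lambda^{65}$ descending paths. We cut each of them into segments and fewer than $\lambda^3$ leftover vertices. The leftover vertices and the high vertices other than $r$ become singletons. This creates at most $6\lambda^{68}$ singletons.

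Now consider the vertices outside $K\cup R$. None of them is a child of $r$, since every child of $r$ is high or belongs to $R$. We classify these vertices $x$ by the value of $s(x)$, by $\sigma(x)$, and by whether $\hat x$ is high. There are at most $4\lambda^5$ classes, of which at most $2\lambda^5$ have high parents. Each class of size at least $\lambda^{63}$ becomes a batch. We split the other classes into singletons, which creates at most $4\lambda^{68}$ further singletons. This proves (i) and (ii).

Finally, let the \emph{rank} of a part be the largest value of $s$ on it, and list the parts in nondecreasing order of rank. If $x$ belongs to a singleton or a batch, or if $x$ is the first vertex of a segment, then $s(x)$ equals the rank of its part. Since $s(\hat x)>s(x)$, any part containing $\hat x$ has larger rank. This proves (iii).
\end{proof}

We next distribute the colors, giving each high batch a small surplus. We choose pairwise disjoint sets $C_1,\dots,C_t\subseteq\Gamma$ such that $|C_i|=|A_i|+\lambda^{37}$ if $A_i$ is a high batch, and $|C_i|=|A_i|$ otherwise. To see that this is possible, note that $\sum_i|A_i|=|\Gamma|-|R|$. The total surplus is at most $2\lambda^{42}$, and if there is any surplus, then \eqref{eqRoot} applies.

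\begin{claim}\label{claimReserves}
There are pairwise disjoint sets $P_1,\dots,P_t\subseteq X$ such that the following holds, where $U_i=X\setminus(P_1\cup\dots\cup P_i)$ and $U_0=X$.
\begin{itemize}
\item[(i)] If $A_i=\{x\}$ is a singleton and $C_i=\{c_i\}$, then $|P_i|\leq d$, and each vertex of $U_i$ has an out-neighbor in $P_i$ in the tournament $T_{c_i}^{\sigma(x)}$.
\item[(ii)] If $A_i$ is a segment with first vertex $x$, then for some color $c_i\in C_i$, each vertex of $U_i$ has at least $\lambda^3$ out-neighbors in $P_i$ in the tournament $T_{c_i}^{\sigma(x)}$.
\item[(iii)] If $A_i$ is a batch of sign $\sigma$, then there are sets $Z_c\subseteq U_i$ for $c\in C_i$ that, together with $P_i$, satisfy conclusions (a)--(c) of Lemma \ref{lemBatch} for the family $(T_c^\sigma[U_{i-1}])_{c\in C_i}$.
\item[(iv)] $|U_t|\geq2|R|+2$.
\end{itemize}
\end{claim}
\begin{proof}
Let $b_i=d$ if $A_i$ is a singleton, and let $b_i=(2+8/\lambda)|C_i|$ otherwise. By Claim \ref{claimParts} and \eqref{eqSizes},
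\begin{align*}
\sum_{i=1}^tb_i&\leq(2+8/\lambda)\big(n-1-|R|+2\lambda^{42}\big)+10\lambda^{68}d\\
&\leq2(n-1-|R|)+17\lambda^{69}\\
&\leq|X|-2|R|-2.
\end{align*}
We choose $P_1,\dots,P_t$ in this order, with $P_i\subseteq U_{i-1}$ and $|P_i|\leq b_i$. At step $i$, the inequality above ensures that $b_i\leq|U_{i-1}|\leq\lambda^{71}$. We may therefore obtain $P_i$ by applying Lemma \ref{lemDom}, \ref{lemSegment} or \ref{lemBatch} inside $U_{i-1}$, according as $A_i$ is a singleton, a segment or a batch. For a segment, we may take any $c_i\in C_i$. The same inequality gives (iv).
\end{proof}

We will embed each part $A_i$ in $P_i$. In particular, every high vertex other than $r$ will be embedded in the set
$$W=\bigcup\{P_j:A_j\text{ is a singleton whose vertex is high}\}.$$
Because $W$ is small, we can discard the colors that might fail in a high batch before embedding any vertex.

\begin{claim}\label{claimScreen}
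For each high batch $A_i$, there is a set $C_i'\subseteq C_i$ with $|C_i'|=|A_i|$ such that $Z_c\cap W=\emptyset$ for all $c\in C_i'$.
\end{claim}
\begin{proof}
We have $|W|\leq2\lambda^{22}d$. By Lemma \ref{lemBatch}(b), at most $2\lambda^{36}d\leq\lambda^{37}$ colors $c\in C_i$ satisfy $Z_c\cap W\neq\emptyset$. As $|C_i|=|A_i|+\lambda^{37}$, the claim follows.
\end{proof}

For every other part, let $C_i'=C_i$. Exactly $|R|$ colors lie outside $C_1'\cup\dots\cup C_t'$, and we let $\chi$ map $R$ bijectively onto these colors. Since $|U_t|\geq2|R|+2$, we may apply Theorem \ref{thmStar} to the tournaments $T_{\chi(x)}^{\sigma(x)}[U_t]$, $x\in R$. This gives an injection $\phi:R\cup\{r\}\to U_t$ such that \eqref{eqGoal} holds for all $x\in R$. If $R$ is empty, we simply map $r$ to any vertex of $U_t$.

We now treat the parts in the order $A_t,A_{t-1},\dots,A_1$. For each $i$, we will define an injection $\phi:A_i\to P_i$ and a bijection $\chi:A_i\to C_i'$ such that \eqref{eqGoal} holds for all $x\in A_i$. When we reach $A_i$, all previously embedded vertices lie in
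$$U_t\cup P_{i+1}\cup\dots\cup P_t=U_i.$$
In particular, no vertex of $P_i$ has been used. By Claim \ref{claimParts}(iii), each $x\in A_i$ satisfies $\phi(\hat x)\in U_i$, unless $x$ is a vertex of a segment other than its first. We consider four cases.

\medskip
\noindent\textbf{Case 1:} $A_i=\{x\}$ is a singleton.

We let $\chi(x)=c_i$, and we let $\phi(x)$ be an out-neighbor of $\phi(\hat x)$ in $P_i$ given by Claim \ref{claimReserves}(i).

\medskip
\noindent\textbf{Case 2:} $A_i$ is a segment with first vertex $x$.

By Claim \ref{claimReserves}(ii), there is a set $S\subseteq P_i$ of exactly $\lambda^3$ out-neighbors of $\phi(\hat x)$ in $T_{c_i}^{\sigma(x)}$. The $\lambda^3-1$ tournaments $T_c[S]$ with $c\in C_i\setminus\{c_i\}$ contain a transversal copy of the oriented path $H[A_i]$, by Theorem \ref{thmCKLS}. This copy defines $\phi$ on $A_i$ and $\chi$ on $A_i\setminus\{x\}$. We let $\chi(x)=c_i$. Since $\phi(x)\in S$, condition \eqref{eqGoal} holds for $x$ as well.

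\medskip
\noindent\textbf{Case 3:} $A_i$ is a high batch.

Let $\chi:A_i\to C_i'$ be any bijection. For each $x\in A_i$, the parent $\hat x$ is high and different from $r$, so $\phi(\hat x)\in W\cap U_i$. By Claim \ref{claimScreen}, $\phi(\hat x)\notin Z_{\chi(x)}$. Lemma \ref{lemBatch}(c) therefore provides distinct images in $P_i$ for the vertices of $A_i$ that satisfy \eqref{eqGoal}.

\medskip
\noindent\textbf{Case 4:} $A_i$ is a low batch.

Let $G$ be the bipartite graph with classes $A_i$ and $C_i$ in which $x$ and $c$ are adjacent if $\phi(\hat x)\notin Z_c$. The classes have equal size, and we show that $G$ has a perfect matching.

A low vertex has fewer than $\lambda^{48}$ children, so the vertices of $A_i$ have at least $\lambda^{63}/\lambda^{48}=\lambda^{15}$ distinct parents. These parents have distinct images. By Lemma \ref{lemBatch}(a), every color thus has at least $\lambda^{15}-3\lambda^{12}\geq\lambda^{14}$ neighbors in $G$. Hence Hall's condition holds for every set of at most $\lambda^{14}$ colors. By Lemma \ref{lemBatch}(b), each $x\in A_i$ is nonadjacent to at most $\lambda^{14}$ colors. Hence every set of more than $\lambda^{14}$ colors has all of $A_i$ as its neighborhood, and Hall's condition holds for these sets too.

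A perfect matching of $G$ gives a bijection $\chi:A_i\to C_i$ with $\phi(\hat x)\notin Z_{\chi(x)}$ for all $x\in A_i$. As in Case 3, Lemma \ref{lemBatch}(c) provides the images of the vertices of $A_i$.

\medskip
After all the parts have been treated, $\phi$ is injective because $U_t,P_1,\dots,P_t$ are pairwise disjoint. The map $\chi$ is a bijection onto $\Gamma$ because the sets $\chi(R),C_1',\dots,C_t'$ partition $\Gamma$. Since \eqref{eqGoal} holds for every $x\neq r$, we have found a transversal copy of $H$. \qed

\section{Conclusion}

Theorem \ref{thmMain} shows that asking for one arc from each of $n-1$ tournaments does not change the asymptotic answer to Sumner's problem, and Theorem \ref{thmStar} shows that it does not change the exact answer for stars. We have not tried to optimize the exponent $0.99$. It remains open whether $f(n)=2n-2$ for large $n$, which would generalize Theorem \ref{thmKMO}. Our reserves spend about two vertices on each arc and lose a little more in rounding, so an exact result would need a further idea.

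A second question concerns prescribed colors. Suppose that each arc of an oriented tree on $n$ vertices is assigned its own tournament on a common set of $2n-2$ vertices. Must there be a copy of the tree in which every arc belongs to its assigned tournament? Theorem \ref{thmStar} gives a positive answer for stars. For other trees our proof does not answer the question even asymptotically, since it uses the freedom to choose colors in the segments, in the batches and at the root.

\end{document}
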